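\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{observation}{Observation}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\T}{\mathcal{T}}

\title{A Short Proof that Euclidean Bottleneck Steiner Tree\\ is Fixed-Parameter Tractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Euclidean Bottleneck Steiner Tree asks to connect $n$ given points of the plane by a tree that may use $k$ additional points and whose longest edge is as short as possible. Bandyapadhyay, Lochet, Lokshtanov, Saurabh and Xue [SODA 2024] solved it in $k^{O(k)}n^{O(1)}$ time. Their proof confines each Steiner point to a small grid cell and then controls the region of its feasible positions through pseudo-disks and monotone curves. We give a simpler proof of the same theorem that uses none of these. If all feasible regions on one level of the tree are measured together, their complexity can be bounded by Euler's formula.
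\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in the plane, called \emph{terminals}. A \emph{Steiner tree} on $P$ is a tree whose nodes are the terminals and finitely many further points, its \emph{Steiner points}. Edges are measured by their Euclidean length. The classical problem is to minimize the total length. We consider the bottleneck version (EBST), which arises in VLSI layout and in the design of communication networks~\cite{SW92,WD02}.

\begin{tcolorbox}[colback=gray!5!white,colframe=gray!75!black]
\textsc{Euclidean Bottleneck Steiner Tree}\hfill\textbf{Parameter:} $k$\\
\textbf{Input:} $n$ terminals $P\subseteq\mathbb{R}^2$ and a budget $k$.\\
\textbf{Output:} Among the Steiner trees on $P$ with at most $k$ Steiner points, one whose longest edge is shortest.
\end{tcolorbox}

EBST is NP-hard to approximate within any factor below $\sqrt2$~\cite{WD02}, and it has a $1.866$-approximation~\cite{WL02}. Bae et al.~\cite{BCLT11} solved it exactly in polynomial time for each fixed $k$. They also proved that its $\ell_1$ and $\ell_\infty$ versions are fixed-parameter tractable (FPT), and asked about the Euclidean version. Bandyapadhyay et al.~\cite{BLLSX24} gave the following answer.

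\begin{restatable}{theorem}{main}\label{thm-main}
There is a deterministic algorithm that computes an optimal solution of EBST in $k^{O(k)}\cdot n^{O(1)}$ time. Hence EBST is FPT with parameter $k$.
\end{restatable}

The purpose of this paper is to give a simpler proof. Like the proof in~\cite{BLLSX24}, which is the only earlier one we know of, it fixes the topology of the tree and a bound on the edge lengths, scaled to $1$. The possible positions of a Steiner point then form its \emph{feasible region}, the intersection of the unit neighborhoods of the regions of its children. The danger is that two boundaries with $m$ arcs each might cross $m^2$ times, so that the complexity is squared on every level. To exclude this, \cite{BLLSX24} guesses a small grid cell for every node, shows that the neighborhoods are then star-shaped, estimates their tangent directions, and cuts their boundaries into mutually monotone curves. A second argument, using vertical decompositions and the union theorem for pseudo-disks, bounds the complexity of a single neighborhood.

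We replace both arguments by one. Where the boundaries of the neighborhoods of $R$ and $R'$ cross, there is the center of a unit disk that touches $R\cup R'$ twice without overlapping it. By planarity, the number of such disks is linear in the complexity of $R\cup R'$. That complexity depends on how often the boundaries of $R$ and $R'$ cross, but \emph{this is the same question one level lower}. We therefore strengthen the induction hypothesis, and bound the overlay of all regions of the same depth (Lemma~\ref{lem-key}). No cells are guessed, and no degree bound on the topology is needed. As a by-product, a fixed topology is tested in $2^{O(k)}n^{O(1)}$ time.

Several ingredients are not ours. Fixed topologies and feasible regions come from~\cite{BCLT11}. The plan of bounding the growth of the Euclidean regions level by level, and of finishing with Megiddo's parametric search~\cite{Meg83}, comes from~\cite{BLLSX24}. Our planarity argument is the standard one for Voronoi diagrams; see~\cite{Yap87} for diagrams of circular arcs. For finite point sets, the device of counting crossings in the union of the sets appears in Huttenlocher, Kedem and Sharir~\cite{HKS93} and in Efrat et al.~\cite[Lemma~3]{EFMPS16}. Our contribution is the induction that lets this device be iterated.

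We work in the real RAM, with square roots. In the parametric search we also assume that the real roots of a univariate polynomial can be found in time polynomial in its degree. That step is the only one to use a non-elementary result (Fact~\ref{fact-qe}). The remarks in~\cite{BLLSX24} on other metrics go beyond Theorem~\ref{thm-main}, and we do not pursue them.

\subsection{Parameterized complexity for related Steiner tree problems}

In graphs, Steiner tree is FPT in the number of terminals~\cite{DW71}. For the total-length objective in the plane, Bhore et al.~\cite{BKMO26} recently showed that the problem is W[1]-hard in the number of Steiner points, but FPT if these must be taken from a given finite set. Woo and Shin~\cite{WS26} use Theorem~\ref{thm-main} as a subroutine for minimizing the number of Steiner points under a bound on the edge lengths.

\section{Reducing to a decision problem on a fixed topology}\label{sec-reduction}

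We assume $n\ge2$ and $k\ge1$, since for $k=0$ a minimum spanning tree is optimal. Call $\lambda>0$ \emph{feasible} if, for some set $S$ of at most $k$ points, the graph on $P\cup S$ that joins points at distance at most $\lambda$ is connected. Projecting $S$ onto the convex hull of $P$ increases no distance, so by compactness there is a smallest feasible value $\lambda^*>0$. Any spanning tree of the corresponding graph solves EBST. Until Section~\ref{sec-together} we only test a given $\lambda$, and we divide all coordinates by $\lambda$ so that $\lambda=1$.

Join two terminals if their distance is at most $1$, and call the connected components $C_1,\dots,C_K$ \emph{clusters}. A \emph{topology} is a tree rooted at $C_1$ whose nodes are the clusters and at most $k$ \emph{Steiner nodes}, each of which has a child. A \emph{placement} of a topology puts every Steiner node at a point of the plane so that adjacent nodes are at distance at most $1$. Here a cluster is regarded as a point set, and the distance between two sets is that of their closest pair.

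\begin{lemma}\label{lem-topology}
The value $1$ is feasible if and only if $K\le5k$ and some topology has a placement.
\end{lemma}
\begin{proof}
The points of a placement clearly form a suitable set $S$. Conversely, let $S$ be a suitable set, disjoint from $P$. Among six terminals within distance $1$ of a point $s\in S$, two span an angle of at most $\pi/3$ at $s$, and so belong to the same cluster. Thus $s$ is adjacent to at most five clusters. If $K>1$, every cluster is adjacent to a point of $S$, so $K\le5k$. Now contract the clusters, take a spanning tree, and repeatedly delete leaves that belong to $S$. What remains is a topology with a placement.
\end{proof}

If $K\le 5k$, Cayley's formula shows that there are $k^{O(k)}$ topologies, and we try them all.

\section{The algorithm for a fixed topology}

Fix a topology $\T$. It has at most $6k$ nodes, and $\Ch(t)$ denotes the set of children of a node $t$. A \emph{region} is a finite union of compact convex subsets of the plane. Let $D$ be the closed unit disk about the origin, so that $R\oplus D=\{x:\dist(x,R)\le1\}$ for a region $R$, where $\dist(x,\emptyset)=\infty$. Regions are closed under union, intersection and $R\mapsto R\oplus D$.

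A point $p\in R$ is a \emph{foot} of $x$ on $R$ if $|x-p|=\dist(x,R)=1$. Every foot lies on the boundary $\partial R$, and every point of $\partial(R\oplus D)$ has a foot on $R$.

\subsection{Defining feasible regions and their corners}

The \emph{feasible region} of a cluster $C_i$ and that of a Steiner node $s$ are
\[
R(C_i)=C_i,\qquad R(s)=\bigcap_{t\in\Ch(s)}\bigl(R(t)\oplus D\bigr).
\]

\begin{lemma}\label{lem-placement}
$\T$ has a placement if and only if $\dist(C_i,R(t))\le1$ for every cluster $C_i$ and every $t\in\Ch(C_i)$.
\end{lemma}
\begin{proof}
By induction from the leaves, a placement puts every Steiner node $s$ in $R(s)$, so the condition is necessary. If it holds, go down from the root and put each Steiner node $s$ at a point of $R(s)$ nearest to its parent. This point is within distance $1$ of the parent, by the condition if the parent is a cluster and by the definition of $R$ otherwise. Since it lies in $R(s)$, it is also within distance $1$ of $R(t)$ for every $t\in\Ch(s)$.
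\end{proof}

The \emph{corners} of a cluster are its points. A \emph{corner} of a Steiner node $s$ is a point of $R(s)$ that has two distinct feet, one on $R(t)$ and one on $R(t')$, for distinct children $t,t'$ of $s$. Let $\Gamma(t)$ be the following set of circles: for every node $u$ that is $j\ge0$ levels below $t$ in the subtree of $t$, take the circles of radius $j+1$ about the corners of $u$.

\begin{lemma}\label{lem-straight}
If $p$ is a foot of $x$ on $R(t)$, then $x$ lies on a circle of $\Gamma(t)$ whose center is on the ray from $x$ through $p$.
\end{lemma}
\begin{proof}
We use induction from the leaves. If $p$ is a corner of $t$, take the unit circle about $p$. Otherwise $t$ is a Steiner node. Call a child $t'$ \emph{tight} if $\dist(p,R(t'))=1$. For every other child, $p$ is interior to $R(t')\oplus D$. Since $p\in\partial R(t)$, there is a tight child. Since $p$ is not a corner, one point $q$ is a foot of $p$ on the regions of all tight children. Hence $R(t)$ contains all points of the unit disk about $q$ that are close enough to $p$. None of them is closer to $x$ than $p$ is, which forces $p$ to be the midpoint of $\overline{xq}$. By induction, for a tight child $t'$, the point $p$ lies on a circle of $\Gamma(t')$ centered on the ray from $p$ through $q$. Increase its radius by $1$.
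\end{proof}

In particular, the circles of $\Gamma(t)$ cover $\partial(R(t)\oplus D)$. Moreover, each corner of a Steiner node $s$ lies on two circles with different centers, one from $\Gamma(t)$ and one from $\Gamma(t')$, for distinct $t,t'\in\Ch(s)$. So the corners determine all the relevant circles, and our main task is to count them.

\subsection{The number of corners}

An \emph{arc} is a nonempty, connected, relatively open subset of a circle, possibly the whole circle. A \emph{piece} is an arc or a single point. A piece $\sigma$ has a center $o_\sigma$ and a radius $\rho_\sigma$; a point is its own center and has radius $0$. A \emph{frame} for regions $R_1,\dots,R_r$ is a finite family of pairwise disjoint pieces such that, for every $i$,
\begin{itemize}
\item the pieces cover $\partial R_i$, and
\item each piece is either contained in $R_i$ or disjoint from it.
\end{itemize}
Its \emph{size} is the number of pieces. The point of this definition is that \emph{a frame for $R_1,\dots,R_r$ is also a frame for all their unions and intersections}.

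\begin{lemma}\label{lem-key}
Suppose the regions $R_1,\dots,R_r$ have a frame of size $m$. Then
\begin{enumerate}
\item[\textup{(i)}] only $O(r^2m)$ points have two distinct feet on these regions (on the same region or on different ones), and
\item[\textup{(ii)}] the regions $R_1\oplus D,\dots,R_r\oplus D$ have a frame of size $O(r^2m)$.
\end{enumerate}
\end{lemma}

We prove this in Section~\ref{sec-proof}, after drawing the consequence that we need.

\begin{lemma}\label{lem-corners}
The nodes of $\T$ have $2^{O(k)}n$ corners in total.
\end{lemma}
\begin{proof}
Let $r_d$ be the number of nodes of depth $d$, and let $m_d$ be the least size of a frame for all their feasible regions. The deepest level contains only clusters, so there $m_d\le n$. For any other level, Lemma~\ref{lem-key}(ii) gives a frame for the sets $R(t)\oplus D$ with $t$ of depth $d+1$. It is also a frame for their intersections, hence for the regions of the Steiner nodes of depth $d$. To include the clusters, make every terminal a piece, splitting the arc that contains it if there is one. Thus
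\[
m_d\le O(r_{d+1}^2)\cdot m_{d+1}+2n .
\]
As $r^2\le4^r$ and $\sum_d r_d\le6k$, we get $m_d\le 2^{O(k)}n$ for all $d$. By Lemma~\ref{lem-key}(i), the Steiner nodes of depth $d$ have $O(r_{d+1}^2m_{d+1})$ distinct corners. The clusters have $n$.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem-key}}\label{sec-proof}

For a piece $\sigma$, let $\gamma_\sigma$ be the circle with center $o_\sigma$ and radius $\rho_\sigma+1$.

\begin{observation}\label{obs-radial}
Let $p$ be a point of a region $R$ nearest to a point $x\notin R$, and suppose that $p$ lies in a piece $\sigma\subseteq R$. Then $p\in\overline{o_\sigma x}$. In particular, $\dist(x,R)=1$ if and only if $x\in\gamma_\sigma$.
\end{observation}
\begin{proof}
This is trivial if $\sigma$ is a point. If $\sigma$ is an arc, then $x-p$ is normal to it at $p$. One of the compact convex sets that make up $R$ contains a sequence of points of $\sigma\setminus\{p\}$ tending to $p$. So $R$ contains a chord of $\sigma$ starting at $p$. If $x-p$ were the inward normal, moving from $p$ along this chord would bring us closer to $x$. Hence it is the outward normal.
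\end{proof}

\begin{observation}\label{obs-planar}
If a region $A$ has a frame of size $m$, then there are at most $21m$ pairs $(x,p)$ in which $p$ is one of two or more feet of $x$ on $A$.
\end{observation}
\begin{proof}
Let $Y$ be the set of points with two or more feet on $A$. By Observation~\ref{obs-radial}, a foot of $x$ in a piece $\sigma$ is determined by $x$ and $o_\sigma$. So distinct feet of $x$ lie in pieces $\sigma,\tau$ with different centers, and $x\in\gamma_\sigma\cap\gamma_\tau$. Hence at most two points of $Y$ have feet in both of two given pieces, and $Y$ is finite.

Join every $x\in Y$ to each of its feet by a segment. Such a segment meets $A$ only at the foot. Suppose that two segments $\overline{xp}$ and $\overline{x'p'}$ with $x\ne x'$ share a point $y$, say with $|x-y|\le|x'-y|$. Then
\[
1\le|x-p'|\le|x-y|+|y-p'|\le|x'-y|+|y-p'|=1 .
\]
So $y$ lies on both unit segments $\overline{xp'}$ and $\overline{x'p'}$. As $x\ne x'$, this gives $y=p'$, and therefore $y=p$. Thus the segments meet only at common endpoints.

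Connect the feet in each piece by a path along that piece, and contract this path. We obtain a simple planar bipartite graph $G$ between $Y$ and the pieces, whose edges are the pairs to be counted. By Euler's formula, a simple planar graph has at most three times as many edges as vertices. Keep just two edges at each $x\in Y$ and view them as one edge between two pieces. This gives a loopless planar multigraph on $m$ vertices with multiplicities at most $2$, so $|Y|\le6m$. Hence $G$ has at most $7m$ vertices and at most $21m$ edges.
\end{proof}

Now fix a frame of size $m$ for $R_1,\dots,R_r$. By a \emph{foot} of $x$ we mean a foot on any $R_i$. If $x$ has distinct feet on $R_i$ and on $R_j$, where possibly $i=j$, then both are feet on $R_i\cup R_j$. Our frame is a frame for each of these unions, so Observation~\ref{obs-planar} yields
\begin{equation}\label{eq-pairs}
\#\{(x,p): p\text{ is one of two or more feet of }x\}\le21r^2m .
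\end{equation}
This proves (i).

For (ii), push the endpoints of each arc $\sigma$ radially out to $\gamma_\sigma$, and call the resulting points the \emph{tips} of $\sigma$. There are at most $2m$ tips. Let $V$ consist of the tips and the points with two or more feet, so that $|V|=O(r^2m)$. For a piece $\sigma$, let $E_\sigma\subseteq\gamma_\sigma$ be the set of points outside $V$ that have a foot in $\sigma$. Such a point has only one foot, so the sets $E_\sigma$ are pairwise disjoint. Together with $V$, they cover every $\partial(R_i\oplus D)$. We show that the points of $V$ and the connected components of the sets $E_\sigma$ form the required frame.

\begin{observation}\label{obs-local}
If $x\in E_\sigma$ and $\dist(x,R_i)=1$, then every $x'\in\gamma_\sigma$ close enough to $x$ has a foot on $R_i$ that lies in $\sigma$.
\end{observation}
\begin{proof}
By Observation~\ref{obs-radial}, it suffices to show that the points of $R_i$ nearest to $x'$ lie in $\sigma$. Otherwise there is a sequence $x_\ell\to x$ with nearest points $p_\ell\in R_i$ in a single piece $\tau\ne\sigma$. By compactness, $p_\ell$ tends to the unique foot $p\in\sigma$ of $x$. So $\tau$ is an arc with endpoint $p$. Observation~\ref{obs-radial} gives $p_\ell\in\overline{o_\tau x_\ell}$, and in the limit $p\in\overline{o_\tau x}$. Thus $x$ is a tip of $\tau$, contradicting $x\notin V$.
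\end{proof}

Since $V$ is finite, it follows that $E_\sigma$ is open in $\gamma_\sigma$, so its components are arcs. Along each of them the sign of $\dist(\cdot,R_i)-1$ is locally constant, by Observation~\ref{obs-local} where it is zero and by continuity elsewhere. Hence each component is contained in $R_i\oplus D$ or disjoint from it.

It remains to count the components. At most $m$ of them are whole circles. Any other is determined by $\sigma$ and its clockwise endpoint $x$, which is not in $E_\sigma$. Passing to the limit along the component, we see that $x$ has a foot $p\in\overline{o_\sigma x}$ in the closure of $\sigma$. If $p\notin\sigma$, then $x$ is a tip of $\sigma$, which happens for at most $2m$ pairs $(\sigma,x)$. If $p\in\sigma$, then $x\in V$, and $p$ determines $\sigma$. By~\eqref{eq-pairs}, the points of $V$ have at most $21r^2m+2m$ feet in total. So there are $O(r^2m)$ components, and Lemma~\ref{lem-key} is proved.\qed

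\subsection{Computing the feasible regions}

\begin{lemma}\label{lem-decide}
In $2^{O(k)}n^{O(1)}$ time we can decide whether $\T$ has a placement, and find one if it does. Every number compared in making the decision is obtained from the coordinates of the terminals by $O(k)$ arithmetic operations and square roots.
\end{lemma}
\begin{proof}
For every node $t$, from the leaves up, we compute its corners and a list $B(t)$ of pieces that lie in $R(t)$ and cover $\partial R(t)$. For a cluster, both are just its points.

Once the subtree of $t$ has been processed, we can \emph{query} $R(t)$ with a point $x$: decide whether $x\in R(t)$, and if not, find all points of $R(t)$ nearest to $x$. Membership is decided by inspection at a cluster, and by one query per child at a Steiner node. If $x\notin R(t)$, Observation~\ref{obs-radial} leaves at most one candidate in each piece $\sigma\in B(t)$, namely its point on $\overline{o_\sigma x}$, and we keep the closest candidates. A query scans each list in the subtree at most once.

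A Steiner node $s$ is processed in two steps, both justified by Lemma~\ref{lem-straight}.
\begin{enumerate}
\item For all distinct $t,t'\in\Ch(s)$, intersect every circle of $\Gamma(t)$ with every circle of $\Gamma(t')$ that has a different center. Query the children with each intersection point to see whether it is a corner of $s$. Discard duplicates.
\item Cut the circles of $\bigcup_{t\in\Ch(s)}\Gamma(t)$ into pieces at their intersection points. Each $R(t)\oplus D$ is the closure of its interior and has its boundary on these circles, so it is a union of closed faces of their arrangement. The pieces therefore form a frame for these sets, and hence for $R(s)$. Test one point of each piece, say its midpoint, and put the pieces that lie in $R(s)$ into $B(s)$.
\end{enumerate}
By Lemma~\ref{lem-corners}, only $2^{O(k)}n$ circles occur, so all this takes $2^{O(k)}n^{O(1)}$ time. The condition of Lemma~\ref{lem-placement} is then checked by querying with the terminals. Further queries produce the placement described in its proof.

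Step~1 obtains a corner of $s$ by $O(1)$ operations from two corners in \emph{disjoint} subtrees below $s$. By induction, the number of operations behind a corner is at most proportional to the size of its subtree, which is $O(k)$. Every other number used in the decision comes from $O(1)$ corners by $O(1)$ further operations.
\end{proof}

\subsection{Putting it all together}\label{sec-together}

By Lemmas~\ref{lem-topology} and~\ref{lem-decide}, we can test whether a given $\lambda$ is feasible in $k^{O(k)}n^{O(1)}$ time. We find $\lambda^*$ by parametric search~\cite{Meg83}. This requires the values of $\lambda$ at which a comparison can change its outcome. They are supplied by the following case of quantifier elimination over the reals.

\begin{fact}[{\cite[Theorem~14.16]{BPR06}}]\label{fact-qe}
Let $\Phi(\lambda,y_1,\dots,y_q)$ be a conjunction of $O(q)$ polynomial equations and inequalities of degree at most $2$. With $q^{O(q)}$ arithmetic operations and comparisons, one can compute a quantifier-free formula equivalent to $\exists y_1\cdots\exists y_q\,\Phi$. It involves $q^{O(q)}$ polynomials in $\lambda$, of degree $q^{O(q)}$.
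\end{fact}

We maintain numbers $a<\lambda^*\le b$, initially $0$ and the diameter of $P$, and simulate the feasibility test for all $\lambda\in(a,b)$ at once. The simulation keeps each number as the sequence of operations that produces it from $\lambda$ and the input.

Consider the next comparison. By Lemma~\ref{lem-decide}, it involves $O(k)$ operations, including the initial divisions by $\lambda$. Introduce a variable for the result of each operation, writing for example $y=\sqrt{y'}$ as $y^2=y'$ and $y\ge0$. Then each possible outcome is expressed by a formula as in Fact~\ref{fact-qe}, with $q=O(k)$. The real roots of the resulting nonzero polynomials cut $(a,b)$ into $k^{O(k)}$ open intervals, on each of which the outcome is constant. We run the feasibility test on each of these roots and shrink $(a,b)$ to the interval that preserves $a<\lambda^*\le b$. The simulation continues with the outcome on that interval.

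When the simulation ends, all $\lambda\in(a,b)$ have received the same answer. Those below $\lambda^*$ are infeasible, so all are infeasible, and $b=\lambda^*$. A last run with $\lambda=b$ yields a placement, and with it an optimal tree. We have simulated $k^{O(k)}n^{O(1)}$ steps, each at a cost of $k^{O(k)}n^{O(1)}$. This completes the proof.

\main*

\end{document}
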